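\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{convention}[definition]{Convention}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm-intro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ofr}{\mathfrak{o}}
\newcommand{\cfr}{\mathfrak{c}}
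\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\coPo}{\widehat{\mathscr{P}}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pr}{\mathrm{pr}}
\numberwithin{equation}{section}

\title[The Verschiebung tower and Katz's $p$-adic measure]{Eisenstein--Kronecker classes, the Verschiebung tower and Katz's $p$-adic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gamarra Segovia proved that the $p$-adic measure attached to the Eisenstein--Kronecker classes of a universal abelian scheme with real multiplication is Katz's Eisenstein measure. We give a short proof. The completed Poincar\'e bundle is replaced by the tower of Verschiebung isogenies, and the theorem then reduces to a Gaussian integral in weight one. The method also removes the zero sum hypothesis, and so yields Katz's original measure without a smoothing factor.
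\end{abstract}

\maketitle

\begin{footnotesize}
\noindent
2020 \textit{Mathematics Subject Classification.} Primary 11F41, 11F33; Secondary 11G18, 11F75.\\
\textit{Keywords:} Eisenstein measure; equivariant coherent cohomology; Poincar\'e bundle; real multiplication.
\end{footnotesize}

\tableofcontents

\section*{Introduction}

\subsubsection*{Katz's Eisenstein measure}

Let $F$ be a totally real field of degree $g\geq 2$, with ring of integers $\Ofr$ and discriminant $d_F$. Let $l\geq 1$ be an integer and $p\nmid ld_F$ an odd prime. Katz \cite{Katz} obtained the $p$-adic $L$-functions of CM extensions of $F$ from one measure on a quotient of
\[
G:=(\Ofr\otimes\Z_p)^\times\times(\Ofr\otimes\Z_p)^\times .
\]
It takes values in the ring $V$ of $p$-adic Hilbert modular forms over $R_0:=\Ofr_{\C_p}$, and its integrals are Eisenstein series of weight one. There is a variant $\mu_{\Gamma,KE}(f)$ for each function $f$ on $(\Ofr/l\Ofr)^2$ and each finite index subgroup $\Gamma\leq\Ofr^\times$ acting trivially on $\Ofr/l\Ofr$. Katz's own measure is the case where $\Gamma=\Ofr^\times$ and $f$ is the characteristic function $\one_e$ of the origin.

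\subsubsection*{Eisenstein--Kronecker classes}

For elliptic curves, Bannai--Kobayashi \cite{BK} and Sprang \cite{Sprang} derived such measures from the Poincar\'e bundle. In higher dimension, Kings--Sprang \cite{KS} introduced equivariant coherent cohomology classes with coefficients in its completion $\coPo$, and attached to them a $p$-adic measure for each ordinary CM abelian variety. Gamarra Segovia \cite{GS} carried this construction over to the universal abelian scheme $\A$ of level $(\Gamma(l),\Gamma_{00}(p^\infty))$ and identified the result with $\mu_{\Gamma,KE}(f)$.

His proof rests on two substantial results of Kings--Sprang. The first is their computation of the classes by means of currents \cite[Corollary 3.28]{KS}, which he applies at CM points and spreads out by density. The second is their interpolation theorem \cite[Theorem 5.23]{KS}, whose proof has to be repeated for real multiplication. The two are linked by a base change argument and by complex and $p$-adic specialization maps. The proof given here uses none of these steps. From \cite{KS} and \cite{GS} we take only the definitions of the measures to be compared.

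\subsubsection*{Main results}

Let $X_\Gamma$ be the quotient of $G$ by the closure of $\{(\gamma^{-1},\gamma):\gamma\in\Gamma\}$. Write $\inv$ for inversion in $(\Ofr\otimes\Z_p)^\times$ and $e$ for the zero section. The first statement is the main theorem of \cite{GS}.

\begin{thm-intro}[Theorem \ref{thm:main}]\label{intro:1}
Let $\Gamma\leq\Ofr^\times$ be of finite index and act trivially on $\Ofr/l\Ofr$. Let $f\colon(\Ofr/l\Ofr)^2\to R_0$ have sum zero, and let $x$ be a $\Gamma$-invariant torsion section of $\A$ of order prime to $p$. There is a measure
\[
\mu_{\Gamma,\A}(f,x)\in\Meas(X_\Gamma,V)
\]
which, whenever the Eisenstein--Kronecker class of $f$ is defined along $x$, is the measure that \cite{GS} attaches to this class. In particular, its values at CM points are the Kings--Sprang measures, restricted to $G$ and twisted by the norm. It satisfies
\begin{equation}\tag{$*$}\label{eq:main}
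\frac{(-1)^{g(g+1)/2}}{\sqrt{d_F}}\,\mu_{\Gamma,\A}(f,e)=(\inv\times\id)_*\mu_{\Gamma,KE}(f).
\end{equation}
\end{thm-intro}

The zero sum hypothesis is needed for the Eisenstein--Kronecker class to exist, and it is imposed in \cite[\S3.2]{GS}. The measure turns out not to need it. For an integer $m\geq1$ prime to $p$, let $[m]$ be the map $(a,b)\mapsto(ma,b/m)$ on $G$.

\begin{thm-intro}[Theorem \ref{thm:all}]\label{intro:2}
The construction of $\mu_{\Gamma,\A}(f,x)$ extends linearly to all $\Gamma$-invariant functions $f$ on $\A[M]$, for any $M$ prime to $p$. The equality \eqref{eq:main} holds for every $f\colon(\Ofr/l\Ofr)^2\to R_0$, and
\[
\frac{(-1)^{g(g+1)/2}}{\sqrt{d_F}}\,\mu_{\Gamma,\A}(\one_{\A[m]},e)=[m]_*(\inv\times\id)_*\mu_{\Gamma,KE}(\one_e).
\]
\end{thm-intro}

For $m=1$ this gives Katz's measure itself. Linear combinations give smoothed identities such as \cite[Theorem 2]{GS}; see Remark \ref{rem:smoothing}. Functions with values in $\overline\Q$ or $\C_p$ are covered by scaling, once $p$ is inverted in $V$.

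\subsubsection*{The method and its sources}

On the Verschiebung tower $\cdots\to A_2\to A_1\to A$ of an ordinary abelian scheme, the trace maps on $H^i(A_n,\Omega^g)$ are divisible by $p$ for $i<g$. A residue of sum zero therefore gives a trace compatible system of classes with coefficients in $\Omega^g$ alone. We define the measure by restricting these classes to $p$-power torsion. The integral of a locally constant function is then, by definition, the value of a single class on a zero-cycle of degree zero. Over $\C$ this value depends only on the residue, so any convenient form with that residue computes it.

Trace compatible systems are the standard description of the integral \'etale and topological polylogarithms, as in Kings \cite{Kings} and Beilinson--Kings--Levin \cite{BKL}; we use a coherent analogue. The convenient form is a holomorphic version of the transgressed Gaussian of Mathai--Quillen \cite{MQ}, averaged over a lattice as in Bismut--Cheeger \cite{BC} and Bergeron--Charollois--Garc\'ia \cite{BCG}. Its integral is computed by Hecke's unfolding. Roset--Xu \cite{RX} use such forms for Eisenstein classes of real torus bundles. For CM abelian varieties, Liu \cite{Liu} has recently evaluated Eisenstein--Kronecker classes on finite flat subgroups by Fourier inversion, with a view to Rankin--Selberg $L$-functions. The device behind Theorem \ref{intro:2} imitates the passage from the Weierstrass function $\zeta$ to $\wp$.

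\subsubsection*{Overview}

Section \ref{sec:1} describes the tower and Katz's measure. Section \ref{sec:2} constructs the classes and evaluates them over $\C$. Section \ref{sec:3} defines the measure and makes the two comparisons. The identifications and signs on which \eqref{eq:main} depends are made explicit in Remark \ref{rem:conventions} and Convention \ref{conv:signs}.

\section{Hilbert modular forms and Katz's measure}\label{sec:1}

This section introduces the objects in Theorem \ref{intro:1}. Katz's series are sums over the period lattices of the Verschiebung tower, so the tower is described before them.

\subsection{Test objects and \texorpdfstring{$p$}{p}-adic modular forms}

\begin{notation}
Let $\sigma_1,\dots,\sigma_g$ be the real embeddings of $F$, let $\dfr$ be its different, and let $\cfr\supset\Ofr$ be a fractional ideal prime to $lp$. We write $N$ for the norm of $F$ and for the product of the coordinates on $F\otimes\C=\C^g$. We fix a field isomorphism $\C_p\cong\C$, which may be chosen compatibly with given embeddings of $\overline\Q$. A \emph{$p$-adic ring} is a $p$-adically complete and separated $R_0$-algebra.
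\end{notation}

A \emph{test object} over a $p$-adic ring $R$ is a $\cfr$-polarized Hilbert--Blumenthal abelian scheme $A/R$ together with an $\Ofr$-linear isomorphism $(\Ofr/l\Ofr)^2\cong A[l]$ of fixed determinant and an $\Ofr$-linear embedding $\beta\colon\mu_{p^\infty}\otimes\dfr^{-1}\hookrightarrow A$. The element $1\in\cfr$ gives a polarization $\lambda_A\colon A\to A^\vee$ of degree prime to $p$.

Put $C_n:=\beta(\mu_{p^n}\otimes\dfr^{-1})$. Its characters $\chi^a\colon\zeta\otimes d\mapsto\zeta^{\Tr(ad)}$, for $a\in\Ofr/p^n$, form a basis of $\Ocal(C_n)$. The formal group of $A$ is $\widehat{\mathbb G}_m\otimes\dfr^{-1}$ \cite[Lemma 1.10.1]{Katz}, with characters $\chi^a$ for $a\in\Ofr\otimes\Z_p$. Let $\partial_1,\dots,\partial_g$ be the invariant vector fields with $\partial_j\chi^a=\sigma_j(a)\chi^a$. The dual basis $\omega_1,\dots,\omega_g$ is the canonical basis of invariant differentials, and we set $\omega:=\omega_1\wedge\dots\wedge\omega_g$.

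An element of $V$ assigns an element of $R$ to each isomorphism class of test objects over each $p$-adic ring $R$, compatibly with base change. The following fact is standard.

\begin{lemma}\label{lem:points}
An element of $V$ which vanishes on all test objects over $R_0$ is zero.
\end{lemma}

\begin{proof}
The Igusa tower is a tower of finite \'etale coverings of a smooth formal scheme over $W=W(\overline{\mathbb F}_p)$, and $V$ is the ring of functions on its base change to $R_0$ \cite[\S1.9]{Katz}. Let $S$ be the completed coordinate ring of the tower over an affine open, and let $0\neq h\in S\widehat\otimes_WR_0$. Since $S$ is the completion of a free $W$-module, we may divide $h$ by a scalar so that its reduction in $S/p$ is non-zero. The reduction lives on a smooth finite layer, hence is non-zero at an $\overline{\mathbb F}_p$-point of that layer. This point lifts to the whole tower, and then to $W$.
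\end{proof}

\subsection{The Verschiebung tower}\label{sec:tower}

Let $A/R$ be a test object and put $A_n:=A/C_n$ for $n\geq1$. Multiplication by $p^n$ and by $p$ induce isogenies
\[
\pi_n\colon A_n\to A,\qquad v\colon A_{n+1}\to A_n,\qquad \pi_{n+1}=\pi_n\circ v .
\]
The kernel of $\pi_n^\vee$ is the annihilator of $C_n$ in $A^\vee[p^n]$. It contains $C_n':=\lambda_A(C_n)\cong C_n$, because over a $p$-adic ring every homomorphism from $C_n$ to its \'etale Cartier dual is zero. Comparing ranks gives $\ker\pi_n^\vee=C_n'$. Hence $A_n^\vee=A^\vee/C_n'$, and $\pi_n$ and $v$ are \'etale. We keep the names $\omega_j$, $\omega$, $\partial_j$ for the lifts to $A_n$, and $\chi^b$ for the characters of $C_n'\cong C_n$.

Let $\Po$ be the rigidified Poincar\'e bundle on $A\times A^\vee$. Since $\pi_n^\vee$ kills $C_n'$, the pullback of $\Po$ to $A_n\times C_n'$ is trivial. It has a unique trivializing section $\epsilon_n$ which agrees with the rigidification along $\{0\}\times C_n'$. For $b\in\ker\pi_n$ the rigidification makes $\epsilon_n(b,w)$ a scalar, namely the Cartier pairing of $b$ and $w$. Uniqueness gives
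\begin{equation}\label{eq:epsilon}
\epsilon_n(z+b,w)=\epsilon_n(b,w)\epsilon_n(z,w),\quad
\epsilon_n(\gamma z,w)=\epsilon_n(z,\gamma^\vee w),\quad
\epsilon_{n+1}(z,w)=\epsilon_n(vz,w)
\end{equation}
for $w\in C_n'$ and $\gamma\in\Ofr$. We identify $\ker\pi_n$ with $\Ofr/p^n$ by the rule $\epsilon_n(b,\cdot)=\chi^b$.

Now let $T=A[M]\times C_k\subset A$, with $M$ prime to $p$. The map $\pi_n$ sends $A_n[M]\times(C_{k+n}/C_n)$ isomorphically onto $T$. \emph{We use this to regard $T$ as a subgroup of every $A_n$.} We then have $\Ofr$-linear decompositions
\begin{equation}\label{eq:split}
\pi_n^{-1}(T)=T\times\Ofr/p^n,\qquad A_n[p^n]=C_n\times\Ofr/p^n .
\end{equation}
In the first one, $v$ is the identity on $T$ and reduction on the second factor.

\subsection{Katz's Eisenstein series}

Let $\Lambda\subset\C^g$ be an $\Ofr$-stable lattice. The coordinates of $\lambda\in\Lambda\otimes\Q$ are its images in the spaces $\Lambda\otimes_{\Ofr,\sigma_j}\R$, so $N(\lambda)\neq0$ if $\lambda\neq0$. For finitely supported functions $\phi,f$ on the torsion of $\C^g/\Lambda$, put
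\begin{equation}\label{eq:E}
\psi(\lambda):=\sum_yf(y)\phi(\lambda+y),\qquad
E(\phi,f):=\sideset{}{'}\sum_{\lambda\in\Gamma\backslash\Lambda\otimes\Q}\frac{\psi(\lambda)}{N(\lambda)|N(\lambda)|^{2s}}\bigg|_{s=0}.
\end{equation}
Here the summand is assumed to be $\Gamma$-invariant, and the value is taken by analytic continuation.

Let $H\colon G\to R_0$ be constant modulo $p^n$, with $H(\gamma^{-1}a,\gamma b)=N(\gamma)H(a,b)$ for $\gamma\in\Gamma$. We extend it by zero to $(\Ofr/p^n)^2$. For a test object $A/R_0$, write $A_n(\C)=\C^g/\Lambda_n$ with $\omega_j=dz_j$. The partial Fourier transform of $H$ is the function
\[
PH(\zeta,b):=p^{-ng}\sum_{a\in\Ofr/p^n}H(a,b)\chi^{-a}(\zeta)
\]
on $A_n[p^n](\C)=C_n(\C)\times\Ofr/p^n$. A function $f\colon(\Ofr/l\Ofr)^2\to R_0$ is a function on $A[l]\subset A_n$.

\begin{definition}[{\cite[3.2.3, 3.4.1, 4.2.5]{Katz}, \cite[\S1.4]{GS}}]\label{def:Katz}
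The Eisenstein series $\widehat G_{1,Hf,\Gamma}$ is the element of $V$ whose value at each test object $A/R_0$ is
\[
\widehat G_{1,Hf,\Gamma}(A)=\frac{(-1)^g}{\sqrt{d_F}}\,E(PH,f),
\]
formed with the lattice $\Lambda_n$. Put $\Nm(a,b):=N(a)$. Katz's measure is determined by
\[
\int_{X_\Gamma}\Nm H\;d\big((\inv\times\id)_*\mu_{\Gamma,KE}(f)\big)=\widehat G_{1,Hf,\Gamma}\qquad\text{for all such }H.
\]
\end{definition}

\begin{remark}\label{rem:conventions}
The numerator in $E(PH,f)$ is $PH(\lambda_p)f(-\lambda_l)$, where $\lambda_p$ and $\lambda_l$ are the $p^n$- and $l$-torsion components of $\lambda\in(lp^n)^{-1}\Lambda_n/\Lambda_n$. They are denoted $[l\lambda]$ and $[p^n\lambda]$ in \cite[\S1.4]{GS}; we read them as components, as the comparison in \cite[\S2.2]{GS} does.

Our coordinate on $\ker\pi_n=\Lambda/\Lambda_n$, where $A(\C)=\C^g/\Lambda$, is Katz's projection $\pr_2$. Indeed, let $\langle u,u'\rangle$ be the polarization form, a totally positive multiple of $\mathrm{Im}(\bar uu')$. The bundle $\lambda_A(u)$ has multipliers $e^{-2\pi i\Tr\langle u,\lambda\rangle}$, so $\epsilon_n(\lambda,\lambda_A(u))=e^{2\pi i\Tr\langle u,\lambda\rangle}$ for $u\in C_n(\C)$. The coordinate $b$ of $\lambda$ is therefore given by $\langle\beta(d),\lambda\rangle\equiv db \pmod{p^n}$ for $d\in\dfr^{-1}\otimes\Z_p$.
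\end{remark}

Let $\Gamma^+$ be the totally positive part of $\Gamma$. Its index is a power of $2$, hence a unit in $R_0$. Summing over $\Gamma^+$-orbits in place of $\Gamma$-orbits multiplies \eqref{eq:E} by this index. So Katz's measures satisfy
\begin{equation}\label{eq:plus}
\mu_\Gamma=[\Gamma:\Gamma^+]^{-1}\pr_*\mu_{\Gamma^+},
\end{equation}
where $\pr$ is the quotient map. As in \cite[\S3.1]{GS}, the geometric measures for general $\Gamma$ are \emph{defined} by \eqref{eq:plus}. Both theorems thus reduce to the following case.

\begin{convention}
In all constructions and proofs below, $\Gamma$ is totally positive. In particular it fixes $\omega$ and $\Nm$.
\end{convention}

\section{Construction of the classes and their complex specialization}\label{sec:2}

We now produce classes with prescribed residue on the tower, and compute their values over $\C$. The coefficient sheaf is $\Omega^g$ throughout.

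\subsection{Trace compatible systems}

Let $B$ be one of the $A_n$, and let $D\subset B$ be a $\Gamma$-stable closed subscheme, finite \'etale over $R$. We use the following forms of local and global duality \cite{Har}.

The local cohomology $H^i_D(B,\Omega^g)$ vanishes for $i\neq g$. The Grothendieck residue identifies $\Rcal_D:=H^g_D(B,\Omega^g)$ with the module of $R$-linear forms on the rings $\Ocal_B/I_D^k$, for $k\gg0$. Moreover $H^g(B,\Omega^g)=R$, and the natural map $\Rcal_D\to R$ is $\rho\mapsto\rho(1)$. Traces along \'etale isogenies are dual to pullback of functions, both here and under Serre duality. The vanishing gives an exact sequence in equivariant cohomology
\begin{equation}\label{eq:res}
H^{g-1}(B,\Gamma;\Omega^g)\longrightarrow H^{g-1}(B\setminus D,\Gamma;\Omega^g)\xrightarrow{\ \mathrm{res}\ }\Rcal_D^\Gamma .
\end{equation}
A function $f\in\Ocal(D)$ defines the element $\delta_f\colon h\mapsto\Tr_{D/R}(fh)$ of $\Rcal_D$, and we call $\delta_f(1)$ the \emph{sum} of $f$.

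\begin{convention}\label{conv:signs}
Over $\C$, the residue of the Dolbeault class of a form $\eta$ is $h\mapsto(2\pi i)^{-g}\int h\eta$, the integral being taken over small spheres around $D$ \cite[Chapter 5, \S1]{GH}. This fixes the universal sign in the definition of the residue.

Let $\gamma\in\Gamma$ act on $\R_{>0}^g$ by $t\mapsto\gamma^{-2}t$, and put $\Hcal:=\{t:N(t)=1\}$. By Dirichlet's unit theorem, $\Gamma\backslash\Hcal$ is a compact torus with fundamental group $\Gamma$. Orient $\Hcal$ so that multiplication $\R_{>0}\times\Hcal\to\R_{>0}^g$ preserves orientations, and let $\xi\in H_{g-1}(\Gamma,\Z)$ be the fundamental class. The construction in \cite{GS} depends on the choice of such a generator, and we take this one. The other generator changes the sign of the measure.
\end{convention}

\begin{definition}\label{def:eval}
Let $Z\subset B\setminus D$ be a $\Gamma$-stable closed subscheme, finite over $R$, and let $\ell\colon\Ocal(Z)\to R$ be a $\Gamma$-invariant linear form. We write $\ell(c)$ for the image of a class $c$ under
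\[
H^{g-1}(B\setminus D,\Gamma;\Omega^g)\xrightarrow{h\omega\mapsto h|_Z}H^{g-1}(\Gamma,\Ocal(Z))\xrightarrow{\ \ell\ }H^{g-1}(\Gamma,R)\xrightarrow{\ \cap\xi\ }R .
\]
\end{definition}

Suppose given subschemes $D_n\subset A_n$ as above with $v(D_{n+1})\subset D_n$. Classes $c_n\in H^{g-1}(A_n\setminus D_n,\Gamma;\Omega^g)$ form a \emph{compatible system} if $c_n$ is the trace along $v$ of the restriction of $c_{n+1}$ to $v^{-1}(A_n\setminus D_n)$.

\begin{proposition}\label{prop:system}
Let $A/R$ be a test object.
\begin{enumerate}[(1)]
\item Let $D$ be a $\Gamma$-stable open and closed subscheme of $A[M]$, with $M$ prime to $p$. For each $\rho\in\Rcal_D^\Gamma$ with $\rho(1)=0$, there is a compatible system on the $A_n\setminus D$ with residue $\rho$.
\item If $p$ is nilpotent in $R$, a compatible system on the $A_n\setminus D_n$ whose residues vanish is zero.
\end{enumerate}
\end{proposition}

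\begin{proof}
The kernel of $v^\vee$ is $C_{n+1}'/C_n'\cong\mu_p^g$. Modulo $p$ its Lie algebra is all of $\Lie A_n^\vee$, so $\Lie(v^\vee)\equiv0\pmod p$. Now $H^j(A_n,\Ocal)=\bigwedge^j\Lie A_n^\vee$, and Serre duality shows that
\begin{equation}\label{eq:contract}
\Tr_v\colon H^i(A_{n+1},\Omega^g)\to H^i(A_n,\Omega^g)\quad\text{is zero modulo $p$ for }i<g .
\end{equation}
For $i=g$ it is the identity of $R$.

(1) The modules in \eqref{eq:contract} are finite projective, hence $p$-adically complete. For $i<g$ a geometric series inverts $1-\Tr_v$ on their product, so their $\varprojlim$ and $\varprojlim^1$ vanish. The traces on $\Rcal_D$ are isomorphisms, since $v$ is \'etale and is the identity on $D$. The derived inverse limit of the localization triangles is therefore a triangle
\[
\Rcal_D[-g]\longrightarrow R[-g]\longrightarrow K\xrightarrow{+1}
\]
of complexes of $\Gamma$-modules, where $K$ is the derived limit of the complexes computing $H^*(A_n\setminus D,\Omega^g)$. Thus $H^i(K)=0$ for $i<g-1$, and
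\[
H^{g-1}(\Gamma,K)=H^{g-1}(K)^\Gamma=\ker(\Rcal_D\to R)^\Gamma .
\]
The projections of $\rho\in H^{g-1}(\Gamma,K)$ to the finite levels form the required system.

(2) Suppose $p^rR=0$. By \eqref{eq:res}, each $c_n$ comes from $H^{g-1}(A_n,\Gamma;\Omega^g)$. This group has a functorial filtration whose $g$ graded pieces are subquotients of $H^{g-1-i}(\Gamma,H^i(A_n,\Omega^g))$, for $0\leq i<g$. By \eqref{eq:contract}, the $r$-fold trace is zero on each piece. So the $gr$-fold trace is zero, and $c_n=\Tr_v^{gr}(c_{n+gr})=0$.
\end{proof}

\subsection{The complex specialization}

Let $B=A_n(\C)=\C^g/\Lambda$, with $\omega=dz:=dz_1\wedge\dots\wedge dz_g$. We regard a function $\phi$ on a finite set $Z\subset B$ as the linear form $h\mapsto\sum_{z\in Z}\phi(z)h(z)$.

\begin{proposition}\label{prop:complex}
Let $D$ and $Z$ be disjoint finite $\Gamma$-stable sets of torsion points of $B$. Let $f\colon D\to\C$ and $\phi\colon Z\to\C$ be $\Gamma$-invariant, both with sum zero. Then every $c\in H^{g-1}(B\setminus D,\Gamma;\Omega^g)$ with residue $\delta_f$ satisfies
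\[
\phi(c)=(-1)^{g(g-1)/2}E(\phi,f).
\]
\end{proposition}

\begin{proof}
We pass to analytic cohomology. The sequence \eqref{eq:res} remains exact, and a local cohomology class at a point is determined by its residues against monomials. For $U\subset B$ open, the smooth forms $\eta=\eta'\wedge dz$ on $U\times\Hcal$, with the exterior derivative, are a fine resolution of the inverse image of $\Omega^g$, by the Dolbeault and Poincar\'e lemmas. So the $\Gamma$-invariant ones compute $H^*(U,\Gamma;\Omega^g)$ when $U$ is $\Gamma$-stable. In these terms,
\begin{equation}\label{eq:period}
\phi([\eta])=\int_{\Gamma\backslash\Hcal}\ \sum_{z\in Z}\phi(z)\,\eta'|_{\{z\}\times\Hcal}.
\end{equation}

\emph{Step 1: $\phi(c)$ depends only on the residue.} The space $H^i(B,\Omega^g)$ has the basis $d\bar z_J\wedge dz$ with $|J|=i$, on which $\gamma^*$ acts by $\prod_{j\in J}\sigma_j(\gamma)$. For $0<i<g$ these characters are non-trivial by the unit theorem, so the abelian group $\Gamma$ has no cohomology with coefficients in them. Hence $H^{g-1}(B,\Gamma;\Omega^g)=H^{g-1}(\Gamma,\C\,dz)$. As $\phi$ kills constants, it kills this group. By \eqref{eq:res}, it is enough to treat one class with residue $\delta_f$.

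\emph{Step 2: a closed form.} On $\C^g\times\R_{>0}^g$ consider
\[
\varphi(z,t):=\bigwedge_{j=1}^ge^{-t_j|z_j|^2}\,d(t_j\bar z_j)\wedge dz_j,\qquad
\Theta:=\sum_yf(y)\,\varphi(z-y,t),
\]
where $y$ runs over the preimage of $D$ in $\C^g$. Each factor of $\varphi$ is closed, since its coefficient is a holomorphic function of $t_j\bar z_j$ and $z_j$. Each factor is also invariant under $(z,t)\mapsto(\gamma z,\gamma^{-2}t)$. So $\Theta$ is a closed invariant form on $B\times\R_{>0}^g$.

Write $t=rt'$ with $r>0$ and $t'\in\Hcal$. As $r\to\infty$, the form $\Theta$ is $O(e^{-Cr})$ away from $D$, for some $C>0$. As $r\to0$, it is $O(e^{-C/r})$ on all of $B$ by Poisson summation: its coefficients are periodized polynomials times Gaussians, and their constant Fourier terms are multiples of $\sum_Df=0$. Both estimates are locally uniform and hold for all derivatives. Write $\Theta=dr\wedge\Theta_1+\Theta_0$, with $\Theta_0$ and $\Theta_1$ free of $dr$. Then
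\[
\eta:=\int_0^\infty\Theta_1\,dr
\]
is a smooth invariant form on $(B\setminus D)\times\Hcal$, divisible by $dz$, and $d\eta=\Theta_0|_{r=0}^{r=\infty}=0$.

\emph{Step 3: its residue is $\delta_f$.} The residue lies in $\Rcal_D^\Gamma\subset\Rcal_D$, so we may forget the action and set $t'=(1,\dots,1)$. Centre the coordinates at $y\in D$, and let $\eta_0$ be obtained from $\varphi$ as $\eta$ was from $\Theta$. Splitting the integrals at $r=1$ shows that $\eta-f(y)\eta_0$ is smooth near $y$. This difference contributes nothing as the sphere $\Sigma$ around $y$ shrinks. For a monomial $z^\alpha$ we have
\[
\int_\Sigma z^\alpha\eta_0=\int_{\R_{>0}\times\Sigma}z^\alpha\varphi .
\]
This vanishes if $\alpha\neq0$, because $\varphi$ is invariant under rotation of each coordinate.

For $\alpha=0$, put $u_j:=1-e^{-r|z_j|^2}$, so that $\varphi=\bigwedge_jdu_j\wedge dz_j/z_j$. The map $(r,z)\mapsto\sqrt r\,z$ is an oriented diffeomorphism $\R_{>0}\times\Sigma\to\C^g\setminus\{0\}$. Hence the pairs $(u_j,\arg z_j)\in(0,1)\times\R/2\pi\Z$ are oriented coordinates outside a null set. On $\R_{>0}\times\Sigma$ each $|z_j|$ is a function of $u_1,\dots,u_g$. Therefore $\varphi=\bigwedge_ji\,du_j\wedge d\arg z_j$ there, and the integral is $(2\pi i)^g$, as required.

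\emph{Step 4: its value.} Moving the $dz_j$ to the right in $\varphi$ produces the sign $(-1)^{g(g-1)/2}$. With $\psi$ as in \eqref{eq:E}, formula \eqref{eq:period} becomes $\phi([\eta])=(-1)^{g(g-1)/2}I(0)$, where
\[
I(s):=\int_{\Gamma\backslash\R_{>0}^g}\Big(\sum_{\lambda\in\Lambda\otimes\Q}\psi(\lambda)N(\bar\lambda)\,e^{-\sum_jt_j|\lambda_j|^2}\Big)N(t)^s\,dt_1\cdots dt_g .
\]
The function $I$ is entire, by the estimates of Step 2 and the compactness of $\Gamma\backslash\Hcal$. The sum of the absolute values of the terms decays exponentially as $r\to\infty$ and grows polynomially as $r\to0$. So for $\mathrm{Re}(s)$ large we may unfold:
\[
I(s)=\Big(\int_0^\infty e^{-u}u^s\,du\Big)^g\sideset{}{'}\sum_{\lambda\in\Gamma\backslash\Lambda\otimes\Q}\frac{\psi(\lambda)}{N(\lambda)|N(\lambda)|^{2s}} .
\]
The first factor is $1$ at $s=0$, and so $I(0)=E(\phi,f)$.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic measure and the comparisons}\label{sec:3}

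It remains to turn compatible systems into measures and to recognize these measures. Throughout, $A/R$ is a test object and $M$ is prime to $p$. We fix a $\Gamma$-stable open and closed subscheme $D\subset A[M]$ and a $\Gamma$-invariant point $x\in A[M](R)$.

\subsection{Construction of the measure}

Using \eqref{eq:split}, put
\[
Z_{k,n}:=(x+C_k)\times(\Ofr/p^n)^\times\subset A_n .
\]
This subscheme is $\Gamma$-stable and disjoint from $D=D\times\{0\}$. Its ring of functions has the basis $\chi^a\one_b$, with $a\in\Ofr/p^k$ and $b\in(\Ofr/p^n)^\times$, and $\gamma^*(\chi^a\one_b)=\chi^{\gamma a}\one_{\gamma^{-1}b}$. For $k$ and $n$ large, a locally constant function $H\colon X_\Gamma\to R_0$ thus defines an invariant linear form
\[
\ell_H\colon\Ocal(Z_{k,n})\to R,\qquad\chi^a\one_b\mapsto H(a,b),
\]
where $H(a,b)=0$ if $a$ is not a unit. Given $\rho\in\Rcal_D^\Gamma$ with $\rho(1)=0$, choose a compatible system $(c_n)$ with residue $\rho$ and set
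\begin{equation}\label{eq:nu}
\int_{X_\Gamma}H\,d\nu_A(\rho,x):=\ell_H(c_n).
\end{equation}

\begin{lemma}\label{lem:measure}
Formula \eqref{eq:nu} defines a measure $\nu_A(\rho,x)\in\Meas(X_\Gamma,R)$. It is independent of the choice of $(c_n)$, unchanged when $D$ is enlarged, linear in $\rho$, and compatible with base change.
\end{lemma}

\begin{proof}
Restriction from $Z_{k+1,n}$ to $Z_{k,n}$ reduces the index $a$ modulo $p^k$. The trace from $Z_{k,n+1}=v^{-1}(Z_{k,n})$ to $Z_{k,n}$ reduces the index $b$ modulo $p^n$. So $\ell_H(c_n)$ does not depend on $k$ or $n$. It is $R_0$-linear in $H$, and it extends to continuous functions because $R$ is $p$-adically complete. The other assertions may be checked over $R/p^r$ for all $r$, where they follow from Proposition \ref{prop:system}(2).
\end{proof}

\begin{definition}\label{def:mu}
For $f\in\Ocal(D)^\Gamma$ with sum zero, set
\[
\mu_{\Gamma,A}(f,x):=\Nm^{-1}\cdot\nu_A(\delta_f,x).
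\]
If $f$ and $x$ are given on the universal abelian scheme $\A$, they pull back to every test object. By Lemma \ref{lem:measure}, the rule $A\mapsto\int H\,d\mu_{\Gamma,A}(f,x)$ is then an element of $V$. This defines $\mu_{\Gamma,\A}(f,x)\in\Meas(X_\Gamma,V)$.
\end{definition}

\subsection{Comparison with the measure of Kings--Sprang}

We first recall the definition from \cite[\S\S2, 5]{KS} and \cite[\S\S2.1, 3.1]{GS}. The sheaf $\coPo$ is the direct image on $A$ of the restriction of $\Po$ to $A\times\widehat{A}^\vee$. It is equivariant through the isomorphisms $(\gamma\times\id)^*\Po\cong(\id\times\gamma^\vee)^*\Po$.

For $T=A[M]\times C_k$, the isogeny $q\colon A\to A/T$ has \'etale dual. So $q^\vee$ is an isomorphism on formal groups, and $\coPo$ is the pullback of the corresponding sheaf on $A/T$. The rigidification at the origin of $A/T$ then gives a trivializing section $\tau$ of $\Po$ on $T\times\widehat A^\vee$. This is the splitting principle of \cite[Corollary 2.9]{KS}. It is compatible with passing to subgroups of $T$, so $\tau$ contains the splitting along $D$, the translation by $x$ and the trivialization on the formal group used in \cite{KS}.

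Let $f\in\Ocal(D)^\Gamma$ have sum zero. The Eisenstein--Kronecker class
\[
EK(f)\in H^{g-1}(A\setminus D,\Gamma;\coPo\otimes\Omega^g)
\]
is the class with residue $\tau\otimes\delta_f$ \cite[Theorem 2.20]{KS}. Suppose that $x$ is disjoint from $D$. Restrict $EK(f)$ to $x+\widehat A$, divide by $\tau\otimes\omega$, and cap with $\xi$. The result is the $p$-adic theta function, an element of
\[
\Ocal(\widehat A\times\widehat A^\vee)_\Gamma=\Meas\big((\Ofr\otimes\Z_p)^2,R\big)_\Gamma ,
\]
where $\chi^a\otimes\chi^b$ corresponds to the Dirac measure at $(a,b)$. Restricting to $G$ and projecting to $X_\Gamma$ gives a measure $\widetilde\mu_{\Gamma,A}(f,x)$. For $A$ with CM, this recipe is the definition of the Kings--Sprang measure \cite[Definition 5.21]{KS}, restricted to $G$. The measure of \cite{GS} is $\Nm^{-1}\cdot\widetilde\mu_{\Gamma,A}(f,x)$.

\begin{proposition}\label{prop:KS}
We have $\widetilde\mu_{\Gamma,A}(f,x)=\nu_A(\delta_f,x)$.
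\end{proposition}

\begin{proof}
After reducing modulo $p^r$, we may assume that $p$ is nilpotent in $R$. Then $C_n'\subset\widehat A^\vee$, so $\coPo$ maps to the direct image $\Po_n$ on $A$ of $\Po|_{A\times C_n'}$. Define
\[
\Phi_n\colon\pi_{n*}\Ocal_{A_n}\to\Po_n,\qquad h\mapsto\Tr_{\pi_n}(h\,\epsilon_n).
\]
\'Etale locally on $A$, choose a section $z$ of $\pi_n$. By \eqref{eq:epsilon}, the map $\Phi_n$ sends the characteristic function of the sheet $z+b$ to $\chi^b\epsilon_n(z,\cdot)$. The $\chi^b$ form a basis of $\Ocal(C_n')$, so $\Phi_n$ is an isomorphism. The other two identities in \eqref{eq:epsilon} say that $\Phi_n$ is equivariant and that it turns $\Tr_v$ into the restriction $\Po_{n+1}\to\Po_n$.

We claim that $\epsilon_n=\tau$ on $T\times C_n'$. Let $q_n\colon A_n\to A_n/T$ be the quotient map, and let $\bar\pi\colon A_n/T\to A/T$ be induced by $\pi_n$. Write a point $w$ of $C_n'$ as $q^\vee(w')$, with $w'$ in the formal group of $(A/T)^\vee$. Then $q_n^\vee\bar\pi^\vee(w')=\pi_n^\vee(w)=0$. As $q_n^\vee$ is \'etale, it is injective on formal groups, so $\bar\pi^\vee(w')=0$. Thus the line bundle $w'$ becomes trivial on $A_n/T$. By uniqueness, $\epsilon_n(\cdot,w)$ is the pullback of its normalized trivialization. On $T=\ker q_n$ this is the rigidification of $w'$, which is $\tau(\cdot,w)$.

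Over $T$ we therefore have
\begin{equation}\label{eq:dictionary}
\Phi_n(h\one_b)=(h\otimes\chi^b)\,\tau\qquad(h\in\Ocal(T),\ b\in\Ofr/p^n).
\end{equation}
The classes $\Phi_n^{-1}EK(f)$ form a compatible system on the $A_n\setminus\pi_n^{-1}(D)$. By \eqref{eq:dictionary}, their residue is $\delta_f$ on $D\times\{0\}$ and zero on the other sheets. By Proposition \ref{prop:system}(2), they are the restrictions of the classes $c_n$ in \eqref{eq:nu}. Finally, \eqref{eq:dictionary} matches $\chi^a\one_b$ with the Dirac measure at $(a,b)$, and hence $\ell_H$ with integration of $H$.
\end{proof}

\subsection{Comparison with Katz's measure}

\begin{theorem}\label{thm:main}
Let $\Gamma$, $f$ and $x$ be as in Theorem \ref{intro:1}. The measure $\mu_{\Gamma,\A}(f,x)$ specializes to the measure of \cite{GS} at every test object where the latter is defined, and $\mu_{\Gamma,\A}(f,e)$ satisfies \eqref{eq:main}.
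\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:KS}. For the second, let $A/R_0$ be a test object and let $H\colon X_\Gamma\to R_0$ be constant modulo $p^n$. Fourier inversion gives
\[
\sum_{\zeta\in C_n(\C)}PH(\zeta,b)\chi^a(\zeta)=H(a,b).
\]
So over $\C$ the linear form $\ell_H$ on $\Ocal(Z_{n,n})$ is the function $PH$. Its sum is $\sum_bH(0,b)=0$. By Proposition \ref{prop:complex}, for any $f\in\Ocal(D)^\Gamma$ with sum zero,
\begin{equation}\label{eq:key}
\int_{X_\Gamma}\Nm H\,d\mu_{\Gamma,A}(f,e)=\ell_H(c_n)=(-1)^{g(g-1)/2}E(PH,f).
\end{equation}
For $f$ as in the theorem, the right side is $(-1)^{g(g+1)/2}\sqrt{d_F}\,\widehat G_{1,Hf,\Gamma}(A)$ by Definition \ref{def:Katz}. Lemma \ref{lem:points} shows that the two sides of \eqref{eq:main} agree on the functions $\Nm H$, and these are dense in the continuous functions on $X_\Gamma$.
\end{proof}

\subsection{Functions with non-zero sum}

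Let $\partial:=\partial_1\cdots\partial_g$ act on $\Omega^g$ by $h\omega\mapsto(\partial h)\omega$. It commutes with $\Gamma$ and with the traces $\Tr_v$. Since exact forms have no residue, it acts on $\Rcal_D$ by $(\partial\rho)(h)=(-1)^g\rho(\partial h)$. In particular $(\partial\rho)(1)=0$ for \emph{every} $\rho$. For $m\geq1$ prime to $p$, we write $m^*$ for pullback along multiplication by $m$ on $A_n$.

\begin{lemma}\label{lem:operators}
If $\rho\in\Rcal_D^\Gamma$ and $\rho(1)=0$, then
\[
\nu_A(\partial\rho,x)=\Nm\cdot\nu_A(\rho,x),\qquad\nu_A(m^*\rho,e)=m^g[m]_*\nu_A(\rho,e).
\]
\end{lemma}

\begin{proof}
Let $(c_n)$ be a compatible system with residue $\rho$. Then $(\partial c_n)$ is one with residue $\partial\rho$. Modulo $p^k$, each $\partial_j$ kills the equations $\chi^{p^ka}-1$ of $C_k$ in the formal group. So $\partial$ acts on $\Ocal(Z_{k,n})/p^k$, where it multiplies $\chi^a\one_b$ by $N(a)$. This proves the first formula modulo every $p^k$.

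The square formed by $v$ and multiplication by $m$ is cartesian, as their degrees are coprime. So $(m^*c_n)$ is a compatible system with residue $m^*\rho$. The second formula follows from $m^*\omega=m^g\omega$ and $m^*(\chi^a\one_b)=\chi^{ma}\one_{b/m}$.
\end{proof}

By the first formula, the following extends Definition \ref{def:mu}, and it again gives $V$-valued measures on $\A$.

\begin{definition}\label{def:all}
For arbitrary $f\in\Ocal(D)^\Gamma$, set $\mu_{\Gamma,A}(f,x):=\Nm^{-2}\cdot\nu_A(\partial\delta_f,x)$.
\end{definition}

\begin{theorem}\label{thm:all}
The equality \eqref{eq:main} holds for every $f\colon(\Ofr/l\Ofr)^2\to R_0$. For $m\geq1$ prime to $p$ we have
\begin{equation}\label{eq:distribution}
\mu_{\Gamma,\A}(\one_{\A[m]},e)=[m]_*\mu_{\Gamma,\A}(\one_e,e).
\end{equation}
\end{theorem}

\begin{proof}
Multiplication by $m$ is \'etale, so $m^*\delta_{\one_e}=\delta_{\one_{A[m]}}$. Since $\partial m^*=m^gm^*\partial$, Lemma \ref{lem:operators} gives
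\[
\nu_A(\partial\delta_{\one_{A[m]}},e)=m^{2g}[m]_*\nu_A(\partial\delta_{\one_e},e).
\]
This is \eqref{eq:distribution}, because $\Nm\circ[m]=m^g\Nm$.

Every $f$ is a function of sum zero plus a multiple of $\one_e$. So it suffices to prove \eqref{eq:key} for $f=\one_e$, at each test object $A/R_0$. Let $\Delta(H)\in\C$ be the difference of its two sides, and fix $m>1$ prime to $p$. Substituting $\lambda/m$ for $\lambda$ in \eqref{eq:E} gives
\[
E(PH,\one_{A[m]})=m^gE\big(P(H\circ[m]),\one_e\big).
\]
We already know \eqref{eq:key} for $m^{2g}\one_e-\one_{A[m]}$, which has sum zero. In view of \eqref{eq:distribution}, it says that $\Delta(H\circ[m])=m^g\Delta(H)$. As $H$ is locally constant, $H\circ[m]^j=H$ for some $j\geq1$. Hence $(m^{gj}-1)\Delta(H)=0$, and $\Delta(H)=0$.
\end{proof}

\begin{remark}\label{rem:smoothing}
Let $b_1,b_2>1$ be prime to each other and to $p$. The function
\[
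\widetilde f:=b_1^g\big(b_2^g\one_{\A[b_2]}-\one_e+\one_{\A[b_1]}-b_2^g\one_{\A[b_1b_2]}\big)
\]
is supported on $\A[b_1b_2]\setminus\{e\}$. With Definition \ref{def:all}, Theorem \ref{intro:2} gives
\[
\frac{(-1)^{g(g+1)/2}}{\sqrt{d_F}}\,\mu_{\Gamma,\A}(\widetilde f,e)=b_1^g(1-[b_1]_*)(b_2^g[b_2]_*-1)(\inv\times\id)_*\mu_{\Gamma,KE}(\one_e),
\]
which is the identity of \cite[Theorem 2]{GS}.

The function proposed in \cite[\S2.2]{GS} is a different one. It is $\kappa(\one_{\A[b_2]}-\one_e)+\one_{\A[b_1]}-\one_{\A[b_1b_2]}$ with $\kappa=b_1^g$, and for it we obtain the operator $(\kappa-[b_1]_*)([b_2]_*-1)$. Since $\A[b_1]$ has order $b_1^{2g}$, this function has sum zero only for $\kappa=b_1^{2g}$. With that value it has an Eisenstein--Kronecker class, and Proposition \ref{prop:KS} applies to it.
\end{remark}

\end{document}
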